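\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gau}{\underline{\Gamma}}
\newcommand{\rt}{\rightarrow}
\newcommand{\xrt}{\xrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\rank}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
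\newtheorem{definition}[theorem]{Definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The AR-quiver in higher dimensions]{Connected components of the AR-quiver in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13C14, 16G70; Secondary 13H10, 13D02}
\keywords{Auslander-Reiten quiver, Gorenstein isolated singularity, self-dual module, complete intersection, Tate cohomology}

\begin{abstract}
Let $A$ be a complete equicharacteristic Gorenstein isolated singularity with algebraically closed residue field, of dimension $d \geq 3$ and multiplicity at least three. We determine the component of the Auslander-Reiten quiver that contains $A$. Its stable part is $\ZZ A_\infty$, or a tube if $A$ is a hypersurface, and $A$ is attached to one mesh on the boundary. It follows that $A$ has indecomposable self-dual maximal Cohen-Macaulay modules of arbitrarily large rank. We also show that every stable component containing a module of finite complexity is $\ZZ A_\infty$ or a tube. In particular this holds for all stable components when $A$ is a complete intersection. These results extend theorems of Puthenpurakal from dimension two to all higher dimensions.
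\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be a complete Gorenstein isolated singularity. Its Auslander-Reiten (AR) quiver $\Gamma(A)$ has the indecomposable maximal Cohen-Macaulay (MCM) modules as vertices, and its arrows record the irreducible maps; see \cite{Y}. We write $\Gamma_0(A)$ for the connected component of $[A]$. Deleting $[A]$ from $\Gamma(A)$ and $\Gamma_0(A)$ gives the stable quivers $\Gau(A)$ and $\Gau_0(A)$.

Dieterich \cite[Theorem I]{D} showed that, over a hypersurface of infinite representation type, the components other than $\Gamma_0(A)$ are tubes. Puthenpurakal \cite[Theorem 1.15]{P} treated all Gorenstein isolated singularities of dimension two with $e(A) \geq 3$. He proved that each component is a half-line
\[
\bullet \leftrightarrows \bullet \leftrightarrows \bullet \leftrightarrows \cdots,
\]
that $A$ is the end point of $\Gamma_0(A)$, and that $\Gamma_0(A)$ consists of self-dual modules, one of each rank. He left open whether such a result on self-dual modules holds in higher dimension. In both settings the AR-translation is periodic, and this is essential to the proofs. In this paper we remove that restriction.

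\begin{s}\label{hyp}
Throughout, $(A,\m)$ is a complete equicharacteristic Gorenstein isolated singularity and $k = A/\m$ is algebraically closed. We assume $d = \dim A \geq 3$ and $e(A) \geq 3$. The AR-translation is $\tau = \Syz_{2-d}$. For an indecomposable non-free MCM module $Y$, let $E_Y$ be the middle term of the AR-sequence ending at $Y$, with its free summands deleted.

A \emph{ray} is a sequence $M_1, M_2, \ldots$ of indecomposable non-free MCM modules with
\[
E_{M_n} \cong M_{n+1} \oplus \tau M_{n-1} \quad \text{for all } n \geq 1, \text{ where } M_0 = 0.
\]
A component of $\Gau(A)$ that contains a ray is either $\ZZ A_\infty$ or a tube $\ZZ A_\infty/\langle \tau^r \rangle$ of rank $r \geq 1$; see Lemma \ref{ray}.
\end{s}

\textbf{I:} \emph{The component of the ring.}

Write the MCM approximation of $\m$ as $X(\m) = M \oplus F$, where $F$ is free and $M$ has no free summand. Set $(-)^* = \Hom_A(-,A)$. Our main result needs no assumption beyond \ref{hyp}.

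\begin{theorem}\label{main}
(with hypotheses as in \ref{hyp}.)
\begin{enumerate}[\rm (1)]
\item $M$ is indecomposable. The quiver $\Gau_0(A)$ is connected and contains a ray $M_1, M_2, \ldots$ with $M_1 = M^*$ and $\tau M_1 = M$.
\item The only AR-sequence with a free summand in its middle term is
\[
0 \rt M \rt M_2 \oplus A \rt M^* \rt 0.
\]
\item If $A$ is not a hypersurface then $\Gau_0(A) \cong \ZZ A_\infty$. If $A$ is a hypersurface then $\Gau_0(A)$ is a tube, of rank one for even $d$ and of rank two for odd $d$.
\end{enumerate}
\end{theorem}

\textbf{II:} \emph{Self-dual modules.}

One cannot expect self-dual indecomposable modules of every rank when $d$ is large. Indeed, by a theorem of Bruns \cite{Br}, a non-free MCM module over an isolated hypersurface singularity has rank at least $(d-1)/2$. Nevertheless the ranks are always unbounded.

\begin{corollary}\label{selfdual}
(with notation as in Theorem \ref{main}.) The indecomposable MCM modules $N_m = \tau^{1-m}M_{2m}$, $m \geq 1$, satisfy $N_m^* \cong N_m$ and $\rank N_m \rt \infty$. If $A$ is not a hypersurface then
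\[
\rank N_m = 2\sum_{a=0}^{m-1} \rank \tau^a M - 1.
\]
\end{corollary}

\textbf{III:} \emph{The remaining components.}

The curvature of a module $X$ is $\curv X = \limsup \beta_i(X)^{1/i}$. It takes a single value $\curv \Cc$ on each component $\Cc$ of $\Gau(A)$, and $1 \leq \curv \Cc \leq \curv k$. It is shown in \cite{P} that periodicity and various growth conditions on Betti numbers single out unions of components. The next theorem gives the shape of such components.

\begin{theorem}\label{others}
(with hypotheses as in \ref{hyp}.) A component $\Cc$ of $\Gau(A)$ contains a ray in each of the following cases.
\begin{enumerate}[\rm (1)]
\item $A$ is a complete intersection.
\item $\curv \Cc = 1$; for example, $\Cc$ contains a module of finite complexity.
\item $2^{1/(d-2)} \leq \curv \Cc < \curv k$.
\end{enumerate}
\end{theorem}

Some hypothesis is needed here. Let $A$ be the third Veronese subring of $\mathbb{C}[[x,y,z]]$. Its stable category is the cluster category of the Kronecker quiver with three arrows \cite{KR}, so $\Gau(A)$ has a component with triple arrows. We do not decide the range $1 < \curv \Cc < 2^{1/(d-2)}$.

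The statements on periods, Poincar\'e series and syzygies in \cite[1.15(2) and 1.16]{P} extend as follows.

\begin{corollary}\label{conseq}
(with hypotheses as in \ref{hyp}.) Suppose $A$ is not a hypersurface. Let $\Cc$ be a component containing a ray $L_1, L_2, \ldots$.
\begin{enumerate}[\rm (1)]
\item If one module in $\Cc$ is periodic then all are, with the same period.
\item $P_{L_n}(z) - \sum_{a=0}^{n-1} z^{a(d-2)} P_{L_1}(z)$ is a polynomial. Hence if one module in $\Cc$ has a rational Poincar\'e series then all do, with a common denominator.
\item $\Syz_j(\Gau_0(A)) = \Gau_0(A)$ if and only if $d-2$ divides $j$.
\end{enumerate}
\end{corollary}

Theorem \ref{others} is related to several results on self-injective Artin algebras. Webb \cite{W} restricted the tree classes of components for group algebras. Kerner and Zacharia \cite{KZ} did so for modules of finite complexity, where Euclidean trees, $D_\infty$ and $A_\infty^\infty$ remain possible. Bergh and Erdmann \cite{BE} obtained $A_\infty$ for wild quantum complete intersections. The idea of following an irreducible map through all its syzygies comes from Green and Zacharia \cite{GZ} and from \cite{KZ}. The main new tool here is an invariant $\nu$, defined through Tate cohomology, which is preserved on passing from $Y$ to $E_Y$ and is increased by $d-2$ under $\tau$.

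The paper is arranged as follows. Section \ref{sec-prelim} fixes notation and lists the results we quote. Section \ref{sec-nu} introduces $\nu$, and Section \ref{sec-irr} compares Betti numbers along irreducible maps. Hypersurfaces are treated in Section \ref{sec-hyp}. The last three sections prove Theorem \ref{main}, Theorem \ref{others} and the two corollaries.

\section{Some preliminaries}\label{sec-prelim}

We fix a coefficient field $k \subseteq A$ and put $t = d-2 \geq 1$.

\begin{s}\label{T}
Let $\Tc$ be the stable category of MCM modules, with suspension $\Sigma = \Syz_{-1}$. By \cite{Bu} it is the quotient of $D^b(A)$ by the perfect complexes. Thus every finitely generated module is an object of $\Tc$, and $X(\m) \cong \Sigma^{-1}k$ there. For modules $U, V$ and $m > d$ we have $\Hom_\Tc(U, \Sigma^m V) = \Ext^m_A(U,V)$. We represent objects of $\Tc$ by MCM modules without free summands.

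The category $\Tc$ is Hom-finite and Krull-Schmidt. AR-duality says that composition followed by a trace map gives perfect pairings
\begin{equation}\label{serre}
\Hom_\Tc(X,Y) \times \Hom_\Tc(Y, \Sigma^{d-1}X) \rt k.
\end{equation}
We have $\tau = \Sigma^t$. Each indecomposable $Y$ has an AR-triangle
\begin{equation}\label{AR}
\tau Y \xrt{\alpha} E_Y \xrt{\pi} Y \xrt{\eta} \Sigma \tau Y.
\end{equation}
Maps to $Y$ that are not split epi factor through $\pi$, and maps from $\tau Y$ that are not split mono factor through $\alpha$. An indecomposable $X$ is a summand of $E_Y$ if and only if $\tau Y$ is a summand of $E_X$. See \cite{Y} and \cite[I.4]{H}.
\end{s}

\begin{s}\label{H}
Put $H^i(X) = \Hom_\Tc(X, \Sigma^i k)$ for $i \in \ZZ$. Its dimension $\beta_i(X)$ is the minimal number of generators of $\Syz_i(X)$. So $\beta_i(X) > 0$ for all $i$ if $X \neq 0$, and $\beta_i(\tau X) = \beta_{i-t}(X)$. From \eqref{AR} we get
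\begin{equation}\label{subadd}
\beta_i(E_Y) \leq \beta_i(Y) + \beta_i(\tau Y).
\end{equation}
It follows that curvature is constant on each component of $\Gau(A)$. Moreover $H^i(\eta) = 0$ unless $\Sigma\tau Y$ is a summand of $\Sigma^i k$. Hence
\begin{equation}\label{ses}
0 \rt H^i(Y) \rt H^i(E_Y) \rt H^i(\tau Y) \rt 0
\end{equation}
is exact unless $\Sigma \tau Y$ is a summand of $\Sigma^i k$ or of $\Sigma^{i+1}k$.
\end{s}

\begin{s}\label{BT}
We use two facts about $\Gamma(A)$.
\begin{enumerate}[\rm (a)]
\item The minimal right almost split map to $A$ is the minimal MCM approximation of $\m$ followed by the inclusion. So the multiplicity of $A$ in the middle term of the AR-sequence starting at $X$ equals the multiplicity of $X$ in $\Sigma^{-1}k$.
\item If multiplicity is bounded on a component of $\Gamma(A)$ then $A$ has finite representation type \cite[6.2]{Y}. This is not so under \ref{hyp}; see \cite[Chapter 8]{Y}. Since $\beta_0(X) \leq e(X) \leq e(A)\beta_0(X)$, the function $\beta_0$ is unbounded on every component of $\Gamma(A)$.
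\end{enumerate}
\end{s}

\begin{s}\label{Lie}
Put $\Ec = \Ext_A^*(k,k)$. The following facts can be found in \cite[Sections 8--10]{A3}.
\begin{enumerate}[\rm (a)]
\item $\Ec$ is the universal enveloping algebra of a graded Lie algebra $\mathfrak{g} = \bigoplus_{i \geq 1}\mathfrak{g}^i$. By the Poincar\'e-Birkhoff-Witt theorem it is a free left module over the enveloping algebra of each graded Lie subalgebra. As $\mathfrak{g}^2 \neq 0$, there is $\chi \in \Ec^2$ with $\chi^n y \neq 0$ for all $n$ and all non-zero $y \in \Ec$.
\item If $A$ is not a hypersurface then the Betti numbers of $k$ are unbounded. If $A$ is not a complete intersection then $\curv k > 1$.
\item Let $A$ be a complete intersection of codimension $c$. The Eisenbud operators \cite{E} give a central action on $\Tc$ of $R = k[\chi_1, \ldots, \chi_c]$, with $\deg \chi_i = 2$. The $R$-module $\Ec$ is free. By Gulliksen's theorem \cite{G}, $\Ext_A^*(X,k)$ and $\Ext_A^*(k,X)$ are finitely generated over $R$ for every module $X$. In particular all components have curvature one.
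\end{enumerate}
\end{s}

\begin{lemma}\label{ray}
Let $M_1, M_2, \ldots$ be a ray in a component $\Cc$ of $\Gau(A)$.
\begin{enumerate}[\rm (1)]
\item The vertices of $\Cc$ are the modules $\tau^a M_n$ with $a \in \ZZ$ and $n \geq 1$.
\item $\Sigma^a M_n \cong M_{n'}$ if and only if $n = n'$ and $\Sigma^a M_1 \cong M_1$.
\end{enumerate}
Thus $\Cc \cong \ZZ A_\infty/\langle \tau^r \rangle$, where $r \geq 0$ generates $\{a \mid \tau^a M_1 \cong M_1\}$.
\end{lemma}
\begin{proof}
The set in (1) is closed under predecessors and successors, so it is all of $\Cc$. The ``if'' part of (2) follows from the definition of a ray by induction and Krull-Schmidt. For the converse we may assume $n \leq n'$, and we induct on $n$. If $n = 1$ then $E_{M_{n'}}$ is indecomposable, so $n' = 1$. If $n \geq 2$ then $\Sigma^a \tau M_{n-1}$ is a summand of $E_{M_{n'}}$, so it is $M_{n'+1}$ or $\tau M_{n'-1}$. By induction the first case is impossible and the second gives the assertion.
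\end{proof}

\section{Torsion in Tate cohomology}\label{sec-nu}

In this section $A$ is not a hypersurface.

\begin{definition}
A map $\phi$ in $\Tc$ is \emph{torsion} if $H^j(\phi) = 0$ for all $j \gg 0$. It is \emph{dominant} if $H^j(\phi)$ is injective for all $j \gg 0$, and \emph{codominant} if $H^j(\phi)$ is surjective for all $j \ll 0$. Set
\[
\nu(X) = \inf\{ i \mid H^i(X) \text{ contains a map that is not torsion}\} \in \ZZ \cup \{\pm\infty\}.
\]
\end{definition}

\begin{s}\label{nu-basic}
Torsion maps form an ideal of $\Tc$. The following statements are immediate, the last one from \ref{Lie}(a).
\begin{enumerate}[\rm (a)]
\item $\nu(\Sigma^a X) = \nu(X) + a$ and $\nu(X \oplus X') = \min\{\nu(X), \nu(X')\}$.
\item If there is a dominant map $X \rt X'$ then $\nu(X) \leq \nu(X')$.
\item A non-zero map $k \rt \Sigma^m k$ with $m > d$ is not torsion.
\end{enumerate}
\end{s}

The aim of this section is the following result.

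\begin{theorem}\label{nu}
\begin{enumerate}[\rm (1)]
\item $\nu(k) = 0$, and $k$ is indecomposable in $\Tc$.
\item For each indecomposable $Y$, the sequence \eqref{ses} is exact for $|i| \gg 0$.
\item For each indecomposable $Y$ we have $\nu(E_Y) = \nu(Y)$.
\end{enumerate}
\end{theorem}

Indecomposability of the $d$th syzygy of $k$ was studied for $d \leq 2$ by Takahashi \cite{T}. Vanishing of products in Tate cohomology is studied under depth hypotheses in \cite{AV} and \cite{BJO}. We avoid such hypotheses by means of a theorem of Levin and Avramov. It says that if $B$ is Artinian Gorenstein of embedding dimension at least two, then $B \rt \bar{B} = B/\soc B$ is a Golod homomorphism \cite{LA}. In particular
\begin{equation}\label{small}
\Ext^*_{\bar{B}}(k,k) \rt \Ext^*_B(k,k) \quad \text{is surjective;}
\end{equation}
see also \cite{A1}.

\begin{lemma}\label{artin}
Let $(B,\n)$ be an Artinian Gorenstein local ring of embedding dimension at least two. Let $m > n \geq 1$. Then every composite $k \xrt{\theta} \Sigma^{-n}k \xrt{y} \Sigma^{m-n}k$ in the stable category of $B$ is zero.
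\end{lemma}
\begin{proof}
Let $F$ and $G$ be the minimal free resolutions of $k$ over $B$ and $\bar{B}$. Let $\phi \colon F \rt G$ be a $B$-linear chain map lifting $1_k$. Represent $\theta$ by a homomorphism $k \rt \Syz_n^B(k) \subseteq F_{n-1}$, and lift it to a chain map $\theta_i \colon F_i \rt F_{i+n}$.

The image of $\theta$ lies in $(\soc B)F_{n-1}$, so $\phi_{n-1}\theta = 0$. Thus $(\phi_{i+n}\theta_i)_i$ is a chain map from $F$ to the resolution $G_{\geq n}$ that lifts the zero map. It is therefore null-homotopic. Both complexes are minimal, so its image lies in $\n G$. By \eqref{small}, $y$ is represented by a cocycle $\bar{y}\phi_m$ with $\bar{y} \colon G_m \rt k$. Hence $y\theta$ is represented by $\bar{y}\phi_m\theta_{m-n} = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nu}]
(1) Let $B$ be the quotient of $A$ by a regular sequence of length $d$ that is part of a minimal generating set of $\m$. Then Lemma \ref{artin} applies to $B$. Restriction of scalars $\rho \colon D^b(B) \rt D^b(A)$ has left adjoint $B \otimes^L_A -$ and right adjoint $\RHom_A(B,-) \cong \Sigma^{-d}B \otimes_A^L -$. All three functors preserve perfect complexes, so the adjunctions pass to the stable categories.

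If $x \in \m \setminus \m^2$ is regular then $\m/x\m \cong k \oplus \m/(x)$, with first summand generated by $x$. This gives $A/(x) \otimes^L_A k \cong k \oplus \Sigma k$. Iterating, we get isomorphisms in $D^b(B)$:
\[
B \otimes^L_A k \cong \bigoplus_{l=0}^d (\Sigma^l k)^{\binom{d}{l}}, \qquad
\RHom_A(B,k) \cong \bigoplus_{l=0}^d (\Sigma^{-l} k)^{\binom{d}{l}}.
\]
Let $\theta \colon k \rt \Sigma^i k$ and $y \colon \Sigma^i k \rt \Sigma^j k$ be maps in $\Tc$. Let
\[
\theta' \colon B \otimes^L_A k \rt \Sigma^i k, \qquad y' \colon \Sigma^i k \rt \Sigma^j \RHom_A(B,k)
\]
be their adjoints. Then $y\theta$ factors through $\rho(y'\theta')$. The components of $\theta'$ have degrees $i-l$ and those of $y'$ have degrees $j-i-l$, with $0 \leq l \leq d$. By Lemma \ref{artin}, $\theta$ is torsion provided that all non-zero components of $\theta'$ have negative degree.

This condition always holds for $i < 0$. For $i = 0$ it holds on a hyperplane of $\End_\Tc(k)$, since there is just one component of degree zero and it is a scalar. The identity of a non-zero object is not torsion. So $\nu(k) = 0$, and the torsion endomorphisms of $k$ form an ideal of codimension one containing no non-zero idempotent. If $e$ is an idempotent then $e$ or $1-e$ lies in this ideal. Thus $k$ is indecomposable.

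(2) By \ref{Lie}(b) the objects $\Sigma^i k$ are pairwise non-isomorphic. By (1), $\Sigma\tau Y$ is a summand of at most one of them. Now use \ref{H}.

(3) By (2) the map $\pi$ in \eqref{AR} is dominant, so $\nu(E_Y) \leq \nu(Y)$. Suppose that $i < \nu(Y)$ and that $u \in H^i(E_Y)$ is not torsion. We also have $i < \nu(\tau Y)$. So $u\alpha$ is torsion, as is every element of the finite dimensional space $H^i(Y)$. Choose $j_0$ such that
\begin{equation}\label{j0}
H^j(u\alpha) = 0 \ \text{ and } \ H^j(z') = 0 \quad \text{for all } j \geq j_0 \text{ and } z' \in H^i(Y).
\end{equation}
For infinitely many $j \geq j_0$ there is $y \colon \Sigma^i k \rt \Sigma^j k$ with $yu \neq 0$. Fix such $j$ and $y$. As $yu\alpha = 0$, we have $yu = z\pi$ for some $z \colon Y \rt \Sigma^j k$. Complete $y$ to a triangle, and $(u,z)$ to a morphism of triangles:
\[
\begin{array}{ccccccc}
\tau Y & \xrt{\ \alpha\ } & E_Y & \xrt{\ \pi\ } & Y & \xrt{\ \eta\ } & \Sigma\tau Y \\
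\downarrow{\scriptstyle s} && \downarrow{\scriptstyle u} && \downarrow{\scriptstyle z} && \downarrow{\scriptstyle \Sigma s} \\
L & \xrt{\ \partial\ } & \Sigma^i k & \xrt{\ y\ } & \Sigma^j k & \xrt{\ \iota\ } & \Sigma L.
\end{array}
\]

\emph{Claim 1:} $s$ is a split mono.

Otherwise $s$ factors through $\alpha$, and $\iota z = (\Sigma s)\eta = 0$. Then $z = yz'$ with $z' \in H^i(Y)$. So $z = 0$ by \eqref{j0}, contrary to $yu \neq 0$.

Choose $r \colon L \rt \tau Y$ with $rs = 1$, and put $v = r \circ \Sigma^{-1}\iota \colon \Sigma^{j-1}k \rt \tau Y$.

\emph{Claim 2:} $v$ is dominant.

Let $l \geq j_0$ and let $a \in H^l(\tau Y)$ satisfy $av = 0$. Then $ar = b\partial$ for some $b \colon \Sigma^i k \rt \Sigma^l k$. Hence $a = ars = b\partial s = bu\alpha$, which is zero by \eqref{j0}.

Claim 2 and (1) give $\nu(\tau Y) \geq \nu(\Sigma^{j-1}k) = j-1$. Since $j$ can be arbitrarily large, $\nu(\tau Y) = \infty$. On the other hand, fix one $j$ and take a non-zero $a \in H^l(\tau Y)$ with $l > j+d$. Then $av \neq 0$, so $av$ is not torsion by \ref{nu-basic}(c). Thus $a$ is not torsion, a contradiction.
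\end{proof}

\section{Irreducible maps and Betti numbers}\label{sec-irr}

We continue to assume that $A$ is not a hypersurface.

\begin{s}\label{setup}
Let $Y$ be indecomposable and let $E_Y = X \oplus X'$, with $X$ and $X'$ non-zero but possibly decomposable. Write the AR-triangle as
\[
\tau Y \xrt{(h,h')} X \oplus X' \xrt{(f,f')} Y \rt \Sigma\tau Y.
\]
The map $f$ is irreducible. Complete it to a triangle
\[
X \xrt{f} Y \xrt{g} C \xrt{w} \Sigma X.
\]
Note that $C \neq 0$. We say $f$ is \emph{crossing} if it is neither dominant nor codominant. We say $Y$ is \emph{good} if no decomposition of $E_Y$ gives a crossing map.
\end{s}

\begin{s}\label{succ}
Write $U \succ V$ if $\beta_i(U) > \beta_i(V)$ for all $i \gg 0$. Positive integers cannot decrease forever along an arithmetic progression, so $\tau U \succ U$ never holds. For the same reason we cannot have $\beta_i(\tau U) < \beta_i(U)$ for all $i \ll 0$.

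A non-zero summand $X$ of $E_Y$ is \emph{large} if $X \succ Y$, and \emph{small} if $\tau Y \succ X$. It cannot be both.
\end{s}

We will prove the following criterion.

\begin{theorem}\label{comb}
Let $\Cc$ be a component of $\Gau(A)$ whose vertices are all good.
\begin{enumerate}[\rm (1)]
\item If $E_Y$ has a large indecomposable summand for every $Y$ in $\Cc$, then $\Cc$ contains a ray.
\item If $\Cc$ contains no ray and no shift of $k$, then $1 < (\curv \Cc)^t < 2$.
\end{enumerate}
\end{theorem}

Our first lemma is the triangulated form of a classical property of irreducible maps; compare \cite[V.5]{ARS}.

\begin{lemma}\label{waist}
(with notation as in \ref{setup}.)
\begin{enumerate}[\rm (1)]
\item If $v \colon Z \rt C$ and $wv \neq 0$, then $g$ factors through $v$.
\item If $a \colon C \rt Z$ and $ag \neq 0$, then $w$ factors through $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a triangle $X \xrt{f_1} P \xrt{g_1} Z \xrt{wv} \Sigma X$. There is $f_2 \colon P \rt Y$ with $f = f_2f_1$ and $gf_2 = vg_1$. As $wv \neq 0$, the map $f_1$ is not a split mono. So $f_2$ has a section $s$, and $g = vg_1s$. The proof of (2) is dual.
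\end{proof}

\begin{lemma}\label{cross}
(with notation as in \ref{setup}.) Suppose $f$ is crossing. Then:
\begin{enumerate}[\rm (1)]
\item $g$ is not torsion, and $\Hom_\Tc(\Sigma^i k, w) \neq 0$ for infinitely many $i < 0$.
\item $\nu(Y) = -\infty$.
\item There is a non-zero composite $\Sigma^i k \xrt{v} C \xrt{a} \Sigma^j k$ with $j - i > d$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $f$ is not dominant, $g$ is not torsion. As $f$ is not codominant, $H^i(w) \neq 0$ for infinitely many $i < 0$. Duality \eqref{serre} now gives (1). So for infinitely many $i < 0$ there is $v \colon \Sigma^i k \rt C$ with $wv \neq 0$. By Lemma \ref{waist} we have $g = vu$ with $u \in H^i(Y)$. The map $u$ is not torsion because $g$ is not. This proves (2). For (3) choose $j > i+d$ and $a \in H^j(C)$ with $ag \neq 0$. Then $av \neq 0$.
\end{proof}

\begin{lemma}\label{local}
Let $Y$ be good. Then exactly one of the following holds.
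\begin{enumerate}[\rm (i)]
\item $E_Y$ is indecomposable and large.
\item $E_Y$ is the sum of a large and a small indecomposable module.
\item $E_Y$ is the sum of three small indecomposable modules.
\end{enumerate}
Moreover, if $X$ is small in \ref{setup}, then $h$ is dominant and $f$ is codominant.
\end{lemma}
\begin{proof}
By Theorem \ref{nu}(2), $E_Y$ itself is non-zero and large. Take a decomposition as in \ref{setup}. For $|i| \gg 0$, exactness of \eqref{ses} shows that $H^i(f)$ and $H^i(h')$ have isomorphic kernels and isomorphic cokernels. The same holds for $H^i(f')$ and $H^i(h)$. None of the four maps is invertible in $\Tc$, so their cones have positive Betti numbers. By the long exact sequence, if one of these maps $U \rt V$ is dominant then $U \succ V$. If it is codominant then $\beta_i(U) < \beta_i(V)$ for $i \ll 0$.

If $f$ and $f'$ are both dominant, then so is $h$, and $\tau Y \succ X \succ Y$. If both are codominant, then $\beta_i(\tau Y) < \beta_i(X) < \beta_i(Y)$ for $i \ll 0$. Each case contradicts \ref{succ}. As $Y$ is good, one of $f, f'$ is dominant and the other is codominant. If $f'$ is the dominant one, then $h$ is dominant, $X'$ is large and $X$ is small. So in every decomposition one part is large and the other small. The last assertion of the lemma also follows.

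It remains to see that a small summand $X$ is indecomposable, for then only (i), (ii) and (iii) can occur. Suppose $X$ has a summand $X_1 \oplus X_2$ with both $X_l$ indecomposable. Then $\tau Y$ is a summand of each $E_{X_l}$. By \eqref{subadd}, for $i \gg 0$,
\[
2\beta_i(X) < 2\beta_i(\tau Y) \leq \beta_i(X) + \beta_i(\tau X).
\]
Thus $\tau X \succ X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comb}]
Say that a vertex $Y'$ is \emph{below} $Y$ if $\tau Y'$ is a small summand of $E_Y$. Equivalently, $Y$ is a large summand of $E_{Y'}$. In that case Lemma \ref{local} gives $E_{Y'} \cong Y \oplus \tau Y''$, where $Y''$ is zero or is below $Y'$.

\emph{Claim:} There is no infinite sequence $Y_0, Y_1, \ldots$ with each term below the preceding one.

Given such a sequence, put $\delta_n(i) = \beta_i(Y_{n-1}) - \beta_i(Y_n)$. For $n \geq 1$ we have $E_{Y_n} \cong Y_{n-1} \oplus \tau Y_{n+1}$. So \eqref{subadd} gives $\delta_{n+1}(i-t) \geq \delta_n(i)$ for all $i$. Choose $i_0$ with $\delta_1(i) > 0$ for $i \geq i_0$. Then $\delta_n(i_0) \geq \delta_1(i_0 + (n-1)t) > 0$ for all $n$. Thus $\beta_{i_0}(Y_n)$ is strictly decreasing, which is absurd.

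(1) By the Claim, some vertex $M_1$ has no vertex below it. It is of type (i) in Lemma \ref{local}. Let $M_{n+1}$ be the large indecomposable summand of $E_{M_n}$. Then $M_n$ is below $M_{n+1}$, so $E_{M_{n+1}} \cong M_{n+2} \oplus \tau M_n$. This is a ray.

(2) By (1) there is a vertex $Y$ of type (iii). By the Claim, the three descending chains that start at $Y$ are finite. We index their terms by a finite tree $\Delta$ with one central vertex and three arms. Let $Y_x$ be the module at $x \in \Delta$, and let $|x|$ be the distance from $x$ to the center. Writing $y \sim x$ for adjacency, we have
\[
E_{Y_x} \cong \bigoplus_{y \sim x,\ |y| < |x|} Y_y \ \oplus \bigoplus_{y \sim x,\ |y| > |x|} \tau Y_y.
\]
So every vertex of $\Cc$ has the form $\tau^a Y_x$. Since $\Cc$ contains no shift of $k$, the sequences \eqref{ses} are exact for all $i$. Fix $i \in \ZZ$ and put
\[
b(x,n) = \beta_{i + t(n-|x|)/2}(Y_x) \qquad \text{for } n \equiv |x| \bmod 2.
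\]
Then $b(x,n) + b(x,n-2) = \sum_{y \sim x} b(y,n-1)$. Let $\lambda$ be the largest eigenvalue of the adjacency matrix of $\Delta$, and let $p$ be a positive eigenvector for it. The numbers $s(n) = \sum_{|x| \equiv n \bmod 2} p(x)b(x,n)$ satisfy
\[
s(n+1) + s(n-1) = \lambda s(n), \qquad s(n) \geq \min p > 0 \qquad (n \in \ZZ).
\]

Suppose $\lambda \leq 2$. Then $s$ is positive and concave on $\ZZ$, hence constant. Taking $i = 0$, we find that $\beta_0$ is bounded on $\Cc$. But $\Cc$ is a component of $\Gamma(A)$ by \ref{BT}(a), so this contradicts \ref{BT}(b). Thus $\lambda > 2$.

The function $z(x) = 2^{-|x|/2}$ satisfies $\sum_{y \sim x} z(y) \leq (3/\sqrt{2})z(x)$, with strict inequality at the leaves. Pairing with $p$ gives $\lambda < 3/\sqrt{2}$. So $\lambda = q + q^{-1}$ with $1 < q < \sqrt{2}$, and $s(n) = cq^n + c'q^{-n}$. The lower bound on $s$ forces $c > 0$. This holds for each $i = 0, \ldots, t-1$, and therefore $\curv \Cc = q^{2/t}$.
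\end{proof}

\section{Hypersurface rings}\label{sec-hyp}

In this section $A$ is a hypersurface. We prove:

\begin{theorem}\label{hypersurface}
\begin{enumerate}[\rm (1)]
\item Every component of $\Gau(A)$ contains a ray along which $\beta_0$ is strictly increasing.
\item $k$ and $E_k$ are indecomposable in $\Tc$, and $\Sigma k \not\cong k$.
\end{enumerate}
\end{theorem}

Part (1) is essentially due to Dieterich \cite{D}. We include a proof by the method of Happel, Preiser and Ringel \cite{HPR} in order to cover $\Gau_0(A)$. The point of this section is the assertion about $E_k$.

\begin{s}\label{exterior}
By \cite{E}, the operator $\chi$ gives an isomorphism $1 \cong \Sigma^2$ on $\Tc$, and $\beta(X) = \beta_i(X)$ does not depend on $i$. Since $e(A) \geq 3$, the equation of $A$ has no quadratic part. So $\Ec = \Lambda \otimes k[\chi]$, where $\Lambda$ is an exterior algebra on $d+1$ generators of degree one \cite{S}. Hence
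\[
\widehat{\Ec} := \bigoplus_{i \in \ZZ} \Hom_\Tc(k, \Sigma^i k) = \Lambda \otimes k[\chi, \chi^{-1}].
\]
This algebra is graded-commutative, its degree zero part is local, and its odd elements have square zero. Thus $k$ is indecomposable, $\Sigma k \not\cong k$ and $\beta(k) = 2^d$.
\end{s}

\begin{proof}[Proof of Theorem \ref{hypersurface}]
(1) As $k$ is indecomposable, \ref{BT}(a) shows that $\Gau_0(A)$ is connected. So by \ref{BT}(b), $\beta$ is unbounded on every component $\Cc$ of $\Gau(A)$. Also $\beta(E_Y) \leq 2\beta(Y)$ by \eqref{subadd}.

We claim that each $E_Y$ has an indecomposable summand $X$ with $\beta(X) > \beta(Y)$. Suppose this fails for some $Y$ in $\Cc$. Given $Z$ in $\Cc$, choose a shortest sequence of vertices $Y = Y_0, Y_1, \ldots, Y_l$ such that $Y_{n+1}$ is a summand of $E_{Y_n}$ and $Y_l$ lies in the $\tau$-orbit of $Z$. Its terms lie in distinct $\tau$-orbits, so $Y_{n+1} \oplus \tau Y_{n-1}$ is a summand of $E_{Y_n}$ for $0 < n < l$. Hence $n \mapsto \beta(Y_n)$ is concave. As $\beta(Y_1) \leq \beta(Y_0)$, we get $\beta(Z) \leq \beta(Y)$. This contradicts unboundedness.

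Write $E_Y = X \oplus X'$ with $X$ as in the claim. Then $\beta(X') < \beta(Y)$. Each indecomposable summand $Z$ of $E_Y$ has $2\beta(Z) \geq \beta(E_Z) \geq \beta(Y)$. So $X'$ is zero or indecomposable. Now let $L_1$ be a vertex of $\Cc$ at which $\beta$ is least, and let $L_{n+1}$ be the summand of $E_{L_n}$ given by the claim. This is the required ray.

(2) By \ref{exterior} it remains to treat $E_k$. By (1) and Lemma \ref{ray} there is a ray $L = L_1, L_2, \ldots$ with $k = L_m$. Suppose $m \geq 2$. For $n < m$ no shift of $L_n$ is isomorphic to $k$, so \eqref{ses} is exact for $Y = L_n$ and all $i$. In particular
\begin{equation}\label{mbeta}
\beta(L_n) = n\beta(L) \ \text{ for } n \leq m, \qquad 2^d = m\beta(L).
\end{equation}

\emph{Step 1: Some maps.} Let $\tau L_1 \xrt{q_1} L_2 \xrt{p_1} L_1$ be the AR-triangle ending at $L_1$. For $2 \leq n < m$, complete the irreducible map $q_{n-1}$ to a minimal right almost split map $(p_n, q_{n-1}) \colon L_{n+1} \oplus \tau L_{n-1} \rt L_n$. Let $q_n \colon \tau L_n \rt L_{n+1}$ be the first component of the map preceding it in the AR-triangle. The maps $q_n$ and $q_{n-1}$ are parallel sides of a homotopy cartesian square. By induction we obtain, for $n < m$:
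\begin{itemize}
\item the cone of $q_n$ is isomorphic to $L$ (see \cite[1.4.4]{N});
\item every $H^i(q_n)$ is surjective, by \eqref{ses};
\item $p_1 \cdots p_n q_n = 0$.
\end{itemize}
Thus $k$ is an iterated extension of $m$ shifts of $L$. Put
\[
P = p_1 \cdots p_{m-1} \colon k \rt L, \qquad S = q_{m-1} \circ \tau q_{m-2} \circ \cdots \circ \tau^{m-2}q_1 \colon \tau^{m-1}L \rt k.
\]
Then $PS = 0$, and every $H^i(S)$ is surjective. The dual construction, using left almost split maps, gives a map $p \colon k \rt L_{m-1}$ with every $H^i(p)$ injective.

\emph{Step 2: $m \leq d/2 + 1$.} Consider $\xi = q_{m-1} \circ \tau p \colon \tau k \rt k$, an element of $\widehat{\Ec}$ of degree $-t$. The kernel of each $H^i(\xi)$ has dimension $\beta(k) - \beta(L_{m-1}) = \beta(L)$. So $\xi$ is not invertible, and $\xi^{m-1} \neq 0$ by \eqref{mbeta}. If $d$ is odd then $\xi^2 = 0$, so $m = 2$. If $d$ is even then $\xi \in \Lambda^{\geq 2} \otimes k[\chi,\chi^{-1}]$, so $2(m-1) \leq d$.

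\emph{Step 3: $\beta(L) \leq m$.} We omit shifts from the notation for maps. Let $\phi \colon \Sigma^i L \rt L$ be a non-isomorphism. For $2 \leq n < m$ the module $L_n$ is not a shift of $L$. So $\phi$ factors successively through $p_1, p_1p_2, \ldots, P$; at each stage the term through $q_{n-1}$ vanishes by Step 1. As $H^*(S)$ is surjective, $\phi = PrS$ with $r \in \widehat{\Ec}$. For two such maps, graded-commutativity gives
\[
(PrS)(Pr'S) = \pm P(SP)rr'S = 0.
\]
Let $V = \End_\Tc(L) \oplus \Hom_\Tc(L, \Sigma L)$. We have $\Sigma L \not\cong L$ by Lemma \ref{ray}, because $\Sigma k \not\cong k$. So the homogeneous non-isomorphisms span a hyperplane of $V$. We have just shown that this hyperplane is totally isotropic for the perfect pairing \eqref{serre}. Hence $\dim V \leq 2$. Since $k$ is an iterated extension of $m$ shifts of $L$,
\[
2\beta(L) = \dim \Hom_\Tc(L, k \oplus \Sigma k) \leq m \dim V \leq 2m.
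\]

Steps 2 and 3 and \eqref{mbeta} give $2^d \leq m^2 \leq (d/2+1)^2$. This is false for $d \geq 3$. So $m = 1$ and $E_k$ is indecomposable.
\end{proof}

\section{Proof of Theorem \ref{main}}

For rings that are not hypersurfaces we first prove a more general statement.

\begin{proposition}\label{finite-nu}
Suppose $A$ is not a hypersurface. Let $\Cc$ be a component of $\Gau(A)$ on which $\nu$ takes a finite value. Then all vertices of $\Cc$ are good, $\Cc$ contains a ray, and $\Cc \cong \ZZ A_\infty$.
\end{proposition}
\begin{proof}
Let $X$ be an indecomposable summand of $E_Y$. Then $\tau Y$ is a summand of $E_X$, and Theorem \ref{nu}(3) gives
\[
\nu(Y) = \nu(E_Y) \leq \nu(X) = \nu(E_X) \leq \nu(\tau Y) = \nu(Y) + t.
\]
So $\nu$ is finite on all of $\Cc$. By Lemma \ref{cross}(2) every vertex is good.

Given $Y$ in $\Cc$, choose an indecomposable summand $X$ of $E_Y$ with $\nu(X) = \nu(Y)$. If $X$ were small, Lemma \ref{local} would give a dominant map $\tau Y \rt X$. Then $\nu(X) \geq \nu(Y) + t$, which is false as $t \geq 1$. So $X$ is large, and Theorem \ref{comb}(1) gives a ray. Finally $\nu(\tau^a Y) = \nu(Y) + at$, so $\Cc$ is not a tube.
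\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $k$ is indecomposable in $\Tc$, that its component contains a ray, and that $E_k$ is indecomposable. For hypersurfaces this is Theorem \ref{hypersurface}.

Suppose $A$ is not a hypersurface. The first two assertions follow from Theorem \ref{nu}(1) and Proposition \ref{finite-nu}. If $E_k$ is decomposable then it has a small summand $X$, by Lemma \ref{local}. In the notation of \ref{setup}, $h \colon \tau k \rt X$ is dominant and $f \colon X \rt k$ is codominant. The first property gives $\nu(X) \geq t > 0$, so $f \in H^0(X)$ is torsion. By \eqref{serre}, the second says that
\[
\Hom_\Tc(\Sigma^{-m}k, f) \colon \Hom_\Tc(\Sigma^{-m}k, X) \rt \Hom_\Tc(\Sigma^{-m}k, k)
\]
is injective for $m \gg 0$. Its source is dual to $H^{d-1-m}(X)$, so it is non-zero. We obtain a non-zero torsion map $\Sigma^{-m}k \rt k$ with $m > d$. This contradicts \ref{nu-basic}(c).

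In all cases Lemma \ref{ray} now shows that $k$, and hence every shift of $k$, is the first term of a ray. In $\Tc$ we have $M \cong \Sigma^{-1}k$. As $\RHom_A(k,A) \cong \Sigma^{-d}k$, we also have $M^* \cong \Sigma^{1-d}k \cong \tau^{-1}M$. Statements (1) and (2) follow from this and \ref{BT}(a). Statement (3) follows from Proposition \ref{finite-nu} if $A$ is not a hypersurface. For a hypersurface it follows from $\tau = \Sigma^{d-2}$, $\Sigma^2 \cong 1$ and $\Sigma k \not\cong k$.
\end{proof}

\section{Proof of Theorem \ref{others}}

We need two more situations in which there are no crossing maps. The proof of the first uses an idea from Avramov's work on extremal modules \cite{A2}.

\begin{lemma}\label{nonext}
Suppose $A$ is not a complete intersection. If $Y$ is indecomposable and $\curv Y < \curv k$, then $Y$ is good.
\end{lemma}
\begin{proof}
Suppose the map $f$ in \ref{setup} is crossing. Take $v$ and $a$ as in Lemma \ref{cross}(3), and regard $y = av$ as a non-zero element of $\Ec^m$, where $m = j-i$. The image of $H^{j+l}(v)$ contains $\Ec^l y$, so $\beta_{j+l}(C) \geq \dim \Ec^l y$ for $l \geq 0$.

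Let $U$ be the enveloping algebra of $\mathfrak{g}^{>m}$. Choose a homogeneous basis of $\Ec$ as a left $U$-module. Since $U$ vanishes in degrees $1, \ldots, m$, the element $y$ is a $k$-linear combination of basis elements. So $Uy$ is free of rank one, and $\beta_{j+l}(C) \geq \dim U^l$.

The series $P_k(z)$ is the product of the Hilbert series of $U$ and finitely many factors $1+z^l$ and $(1-z^l)^{-1}$. These factors converge for $|z| < 1$, while $\curv k > 1$. Therefore $\limsup (\dim U^l)^{1/l} \geq \curv k$, and so $\curv C \geq \curv k$. But the triangle defining $C$ gives $\curv C \leq \curv Y$, a contradiction.
\end{proof}

\begin{lemma}\label{ci}
Suppose $A$ is a complete intersection of codimension $c \geq 2$. Then every indecomposable $Y$ is good.
\end{lemma}
\begin{proof}
Suppose the map $f$ in \ref{setup} is crossing, and let $R$ be as in \ref{Lie}(c).

\emph{Claim:} There are non-zero homogeneous $\xi, \xi' \in R$ with $\xi w = 0$ and $\xi' g = 0$.

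Let $G \subseteq H^*(Y) = \bigoplus_{i \in \ZZ} H^i(Y)$ be the image of $H^*(g)$. By Lemma \ref{cross}(1), the finitely generated $R$-module $G^{\geq 0}$ has infinite length. So $G_\p \neq 0$ for some homogeneous prime $\p$ with $\dim R/\p = 1$. As $c \geq 2$, there is a non-zero homogeneous $\zeta \in \p$. Each element of $H^*(Y)/H^{\geq 0}(Y)$ is killed by a power of $R_+$, so $H^*(Y)_\p$ is finitely generated over $R_\p$.

Suppose $\zeta^n w \neq 0$ for all $n$. Apply Lemma \ref{waist}(1) to the map $\zeta^n$ from a shift of $C$ to $C$. We find that $g$ is divisible by $\zeta^n$. So $G \subseteq \zeta^n H^*(Y)$ for all $n$, and Krull's intersection theorem gives $G_\p = 0$. This is false, so we may take $\xi$ to be a power of $\zeta$.

For $\xi'$, let $W$ be the image of the map induced by $w$ on $\bigoplus_m \Hom_\Tc(\Sigma^{-m}k, -)$. By Lemma \ref{cross}(1), $W^{\geq 0}$ has infinite length. The same argument, with $W$ in place of $G$ and Lemma \ref{waist}(2) in place of Lemma \ref{waist}(1), proves the rest of the Claim.

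Since $\xi w = 0$, the map $\xi 1_C$ factors through $g$. Hence $\xi'\xi 1_C = 0$. Then $\xi'\xi$ kills the non-zero element $av$ of $\Ec$ given by Lemma \ref{cross}(3). This is impossible, as $\Ec$ is a free $R$-module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{others}]
By Theorem \ref{hypersurface} we may assume that $A$ is not a hypersurface. If $\Cc$ contains a shift of $k$, it contains a ray by Theorem \ref{main}. So assume it does not.

If $A$ is a complete intersection, the vertices of $\Cc$ are good by Lemma \ref{ci}. Otherwise $\curv \Cc < \curv k$ in both cases (2) and (3), and the vertices are good by Lemma \ref{nonext}. In all three cases $(\curv \Cc)^t$ equals $1$ or is at least $2$. By Theorem \ref{comb}(2), $\Cc$ contains a ray.
\end{proof}

\begin{remark}
The proofs also show what can happen when $1 < \curv \Cc < \curv k$ and $\Cc$ contains no ray. Such a component has only finitely many $\tau$-orbits, indexed by a tree with three arms. We do not know whether it can occur.
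\end{remark}

\section{Proofs of Corollaries \ref{selfdual} and \ref{conseq}}

\begin{proof}[Proof of Corollary \ref{selfdual}]
The duality $(-)^*$ reverses AR-triangles and satisfies $(\tau X)^* \cong \tau^{-1}X^*$. We show by induction that
\[
M_n^* \cong \tau^{2-n}M_n.
\]
For $n = 1$ this is Theorem \ref{main}(1). Assume it up to $n$. The dual of the AR-triangle ending at $M_n$ is the AR-triangle ending at $\tau^{-1}M_n^* \cong \tau^{1-n}M_n$. Comparing middle terms gives
\[
M_{n+1}^* \oplus \tau^{2-n}M_{n-1} \cong \tau^{1-n}M_{n+1} \oplus \tau^{2-n}M_{n-1},
\]
and Krull-Schmidt completes the induction. Therefore
\[
N_m^* \cong \tau^{m-1}\tau^{2-2m}M_{2m} = N_m.
\]
This is an isomorphism of modules, as neither side has a free summand.

Note that $A$ is a normal domain, so $e(X) = e(A)\rank X$ for MCM modules $X$. If $A$ is a hypersurface then $\rank N_m \geq \beta(M_{2m})/e(A)$, which tends to infinity by Theorem \ref{hypersurface}(1).

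Suppose $A$ is not a hypersurface. Rank is additive on AR-sequences, and exactly one of these has a free middle summand. Induction on $n$ gives
\[
\rank \tau^a M_n = \sum_{b=a}^{a+n-1} \rank \tau^b M_1 - \epsilon,
\]
where $\epsilon = 1$ if $a \leq 0 < a+n-1$ and $\epsilon = 0$ otherwise. Take $a = 1-m$ and $n = 2m$. The modules $\tau^b M_1 = \tau^{b-1}M$ and $\tau^{1-b}M_1$ are dual to each other, so they have the same rank. This gives the stated formula, and in particular $\rank N_m \geq 2m-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conseq}]
(1) This follows from Lemma \ref{ray}.

(2) By Theorem \ref{nu}(2), for each $n$ and all $i \gg 0$ we have
\[
\beta_i(L_{n+1}) = \beta_i(L_n) + \beta_{i-t}(L_n) - \beta_{i-t}(L_{n-1}).
\]
By induction $\beta_i(L_n) = \sum_{a=0}^{n-1}\beta_{i-at}(L_1)$ for $i \gg 0$. This is the first assertion. The second follows, since every module in $\Cc$ is a shift of some $L_n$.

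(3) Suppose $\Sigma^{-j}M_1 \cong \tau^a M_n$. By Lemma \ref{ray} we get $\Sigma^{-j-at}M_1 \cong M_1$. As $M_1$ is a shift of $k$, it is not periodic. So $j = -at$. The converse is clear.
\end{proof}

\end{document}
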